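\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfu}{\mathbf{u}}
\DeclareMathOperator{\reg}{reg}
\newcommand{\noi}{\smallskip\noindent}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definitionA}{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Optimal regularity of curves in biprojective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

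\begin{abstract}
For all $a,b,d_1,d_2$ we determine the largest set contained in the multigraded regularity of every nondegenerate integral curve of bidegree $(d_1,d_2)$ in $\P^a\times\P^b$. We do the same for smooth curves with birational projections, for which Lozovanu gave the bound $(d_2-b+1,d_1-a+1)$. That bound can be lowered whenever its two entries differ by at least two, and the optimal one involves Castelnuovo's bound on the genus. For $a,b\geq2$ the results hold in every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

A coherent sheaf $\mathcal F$ on $\P^r$ is called $m$-regular when $H^i(\mathcal F(m-i))$ vanishes for every $i>0$. For the ideal sheaf of a variety, the least such $m$ controls the degrees of the equations and of their syzygies. Maclagan and Smith \cite{MS} carried this notion over to toric varieties. For products of projective spaces it reads as follows.

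\begin{definitionA}
Let $\bfm\in\Z^s$. A coherent sheaf $\mathcal F$ on $\P^{r_1}\times\dots\times\P^{r_s}$ is \emph{$\bfm$-regular} if
\[
H^{|\bfu|}(\mathcal F(\bfm-\bfu))=0
\]
for every nonzero $\bfu\in\N^s$, where $|\bfu|=u_1+\dots+u_s$. For a subvariety $C$, we write $\reg(C)$ for the set of $\bfm$ such that $\cI_C$ is $\bfm$-regular.
\end{definitionA}

In a single projective space the optimal bound for curves is due to Gruson, Lazarsfeld and Peskine \cite{GLP}: a nondegenerate integral curve of degree $d$ in $\P^r$ is $(d-r+2)$-regular. Now let $C\subseteq\P^a\times\P^b$ be an integral curve of bidegree $(d_1,d_2)$, nondegenerate in each factor. Put
\[
e_1=d_1-a+1,\qquad e_2=d_2-b+1,
\]
and \emph{order the factors so that $e_1\leq e_2$}. Lozovanu \cite{Loz} gave the bound $(e_2,e_1)\in\reg(C)$ when $a,b\geq2$, the curve is smooth and both projections are birational. He showed that it is sharp when $a=b$ and $e_1=e_2=2$. Cobb \cite{Cobb} treated singular curves and any number of factors. For two factors with $a,b\geq 2$ his bound is $(e_1+e_2,e_1+e_2)$.

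In this paper we find the optimal bound in every bidegree. Let $c$ be the degree of the image of $C$ in $\P^a$. Then $c$ divides $d_1$, we have $c\geq a$, and $c=1$ if $a=1$. We call such integers \emph{admissible}. Let
\[
\pi(c,a)=\sum_{j\geq1}\max\{0,\ c-1-j(a-1)\}
\]
be Castelnuovo's number, and set
\begin{gather*}
\tau(c)=1+\left\lceil\frac{e_2+2\pi(c,a)-1}{c}\right\rceil,\qquad
\rho(c)=\max\bigl\{\tau(c),\ \min\{e_2,\,c-a+2\}\bigr\},\\
R(c)=\bigl\{(m,n)\in\Z^2:\ m\geq\rho(c),\ n\geq e_1,\ md_1+nd_2\geq2\max\{d_1,d_2\}-1\bigr\}.
\end{gather*}
If $e_1\geq2$, then $\rho(c)\geq2$ and the last inequality is redundant, so that $R(c)=(\rho(c),e_1)+\N^2$. The ground field is algebraically closed, and its characteristic is arbitrary unless a factor is $\P^1$, in which case it is zero.

\begin{theoremA}
Let $C\subseteq\P^a\times\P^b$ $(a,b\geq1)$ be a nondegenerate integral curve of bidegree $(d_1,d_2)$ whose image in $\P^a$ has degree $c$. Then $R(c)\subseteq\reg(C)$. In particular, if $e_1\geq2$, then $\cI_C$ is $(\rho(c),e_1)$-regular.
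\end{theoremA}

\begin{theoremB}
Fix $a,b\geq1$, $d_1\geq a$ and $d_2\geq b$, with $e_1\leq e_2$.
\begin{enumerate}
\item[(i)] If $a,b\geq2$, the intersection of the sets $\reg(C)$ over all smooth curves of bidegree $(d_1,d_2)$ with nondegenerate birational projections is exactly $R(d_1)$.
\item[(ii)] The intersection over all nondegenerate integral curves of bidegree $(d_1,d_2)$ is exactly $\bigcap_cR(c)$, where $c$ runs over the admissible integers.
\end{enumerate}
\end{theoremB}

For comparison with the earlier bounds, one always has
\begin{equation}\label{simple}
\rho(c)\ \leq\ e_1+\left\lceil\frac{e_2-e_1}{c}\right\rceil\ \leq\ e_2 .
\end{equation}
Under Lozovanu's hypotheses $c=d_1$, so the excess of $e_2$ over $e_1$ is divided by at least $d_1$, up to rounding. The entry $e_2$ is then optimal only when $e_2\leq e_1+1$. For instance, in bidegree $(10,50)$ in $\P^3\times\P^3$ the bound $(48,8)$ becomes $(9,8)$. The last inequality in the definition of $R(c)$ also corrects \cite[Theorem A]{Loz} in the boundary case $e_1=1$; see Example \ref{conic}.

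The method allows us to add further factors one at a time. Fix $s\geq3$ and integers $r_i\geq2$ and $d_i$ such that the numbers $e_i=d_i-r_i+1$ satisfy $2\leq e_1\leq\dots\leq e_s$. Let $\pi=\pi(d_1,r_1)$, and let $\rho=\rho(d_1)$ be computed from the first two factors. Denote by $\Omega(t)$ the set of $\bfm\in(\rho,e_1,\dots,e_1)+\N^s$ such that
\[
\sum_{i<k}m_id_i-\max_{i<k}d_i\ \geq\ e_k+t-1\qquad(3\leq k\leq s).
\]

\begin{theoremC}
Let $\mathcal R$ be the intersection of the sets $\reg(C)$ over all integral curves $C\subseteq\P^{r_1}\times\dots\times\P^{r_s}$ of multidegree $(d_1,\dots,d_s)$ with nondegenerate birational projections. Then $\Omega(2\pi)\subseteq\mathcal R\subseteq\Omega(0)$. Moreover:
\begin{enumerate}
\item[(i)] If $e_k\leq e_2+(e_1-1)(d_2+\dots+d_{k-1})$ for all $k\geq3$, then $\mathcal R=(\rho,e_1,\dots,e_1)+\N^s$.
\item[(ii)] If the pairs $(r_i,d_i)$ with $i<s$ all coincide, then $\mathcal R=\Omega(2\pi)$.
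\end{enumerate}
\end{theoremC}

For three or more factors we do not determine $\mathcal R$ in general.

Lozovanu projects $C$ to $\P^1\times\P^1$, and Cobb uses an Eagon--Northcott complex. We instead view $C$ as a family of finite subschemes of $\P^b$ over its image $B\subseteq\P^a$, and study the sheaf on $B$ formed by their equations. The conductor moves the problem to the normalization of $B$. There we apply a variant of the filtration of kernel bundles by general points introduced in \cite{GLP}. This is done in \S1. Theorem A is deduced in \S2, apart from three boundary cases which occupy \S3, and \S4 deals with more factors. The rational curves that prove optimality are constructed in \S5.

\section{Definitions and notations}

\noi (0.1). The ground field $\Bbbk$ is as in the Introduction; in \S1 its characteristic is arbitrary. A \emph{curve} is an integral projective scheme of dimension one, and $g(B)$ denotes the \emph{arithmetic} genus of a curve $B$. A curve in a product of projective spaces is \emph{nondegenerate} if its image in each factor spans that factor. The image of $C$ in the first factor is denoted by $C_1$.

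\noi (0.2). We use the following known results.
\begin{enumerate}
\item[(a)] $\reg(C)+\N^s=\reg(C)$ \cite[Theorem 1.4]{MS}, \cite[Theorem 2.1]{HSS}.
\item[(b)] The ideal sheaf of a nondegenerate curve $B\subseteq\P^a$ of degree $c$, with $a\geq2$, is $(c-a+2)$-regular \cite[Theorem 1.1]{GLP}.
\item[(c)] Such a curve has $g(B)\leq\pi(c,a)$. This is Castelnuovo's bound \cite[Chapter 3]{H}; for positive characteristic see \cite{R}, \cite{Bal}.
\item[(d)] Let $\nu:\tilde B\to B$ be the normalization of a curve, and let $\nu_*\cO_{\tilde B}(-\Delta)\subseteq\cO_B$ be the conductor. Then $\deg\Delta\leq2g(B)-2g(\tilde B)$ \cite[Chapter IV, no.~11]{S}.
\end{enumerate}

\noi (0.3). Let $C$ be a curve in a product of projective spaces $X$, and let $\bfm$ have positive entries. Then $\bfm\in\reg(C)$ if and only if the following hold for $\bfu\in\N^s$:
\begin{enumerate}
\item[(a)] $H^0(\cO_X(\bfm-\bfu))\to H^0(\cO_C(\bfm-\bfu))$ is surjective when $|\bfu|=1$;
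\item[(b)] $H^1(\cO_C(\bfm-\bfu))=0$ when $|\bfu|=2$.
\end{enumerate}
Indeed, for $|\bfu|\leq2$ the entries of $\bfm-\bfu$ are at least $-1$, so $\cO_X(\bfm-\bfu)$ has no higher cohomology. For $i=|\bfu|\geq3$ we have $H^i(\cI_C(\bfm-\bfu))=H^i(\cO_X(\bfm-\bfu))$, which vanishes by the K\"unneth formula.

\noi (0.4). Let $C$ be a nondegenerate curve in a product with first factor $\P^a$. Then every fiber of $C\to C_1$ has length at most $e_1=d_1-a+1$. To see this, take a hyperplane through the given point of $C_1$ and $a-1$ other points of $C_1$. Its preimage in $C$ has length $d_1$, and contains the fiber and at least $a-1$ further points. Also, if $a\geq2$, the degree $\delta$ of $C\to C_1$ satisfies
\[
e_1\geq\delta a-a+1\geq2\delta-1 .
\]

\noi (0.5). The number $\tau(c)$ is the least integer $m$ with
\[
(m-1)c\geq e_2+2\pi(c,a)-1 .
\]
For $a\geq2$, the $j$-th term of $\pi(c,a)$ is at most $\max\{0,c-a+1-j\}$. Hence
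\[
2\pi(c,a)\leq(c-a)(c-a+1)\leq(e_1-1)(c-1).
\]
For $a=1$ all three quantities are zero. Therefore $e_2+2\pi(c,a)-1\leq(e_1-1)c+(e_2-e_1)$. Together with $c-a+2\leq e_1+1$, this proves \eqref{simple}.

\section{Surjectivity of multiplication maps}

Throughout this section $B$ is a curve, and $C\subseteq B\times\P^b$ is a curve which maps onto $B$ and whose image in $\P^b$ is nondegenerate. Let $p:C\to B$ be the projection, $\delta$ its degree, and $\ell\geq\delta$ the largest length of a fiber. Put
\[
d=\deg\cO_C(1),\qquad e=d-b+1,\qquad S_n=H^0(\cO_{\P^b}(n)),\qquad W=S_1 .
\]
For a line bundle $A$ on $B$ we write $A(n)=p^*A\otimes\cO_C(n)$. All our regularity bounds come from the next statement.

\begin{theorem}\label{key}
Let $n\geq\ell-1$, and if $p$ is inseparable assume also that $n\geq2\delta-2$. Let $A$ be a line bundle on $B$ with
\[
\deg A\geq e+2g(B)-1,
\]
the inequality being strict if $n=\delta-1$. Then the map $H^0(B,A)\otimes S_n\to H^0(C,A(n))$ is surjective.
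\end{theorem}

A finite scheme of length at most $n+1$ imposes independent conditions on $S_n$. By Nakayama's lemma, the hypothesis $n\geq\ell-1$ therefore gives an exact sequence
\[
0\longrightarrow K\longrightarrow S_n\otimes\cO_B\longrightarrow p_*\cO_C(n)\longrightarrow0 .
\]
Since $\deg A\geq2g(B)$ we have $H^1(B,A)=0$, so the conclusion of the theorem is equivalent to
\begin{equation}\label{van}
H^1(B,K\otimes A)=0 .
\end{equation}
We first remove the singularities of $B$.

\begin{lemma}\label{conductor}
Let $\nu:\tilde B\to B$ be the normalization and $\tilde C\subseteq\tilde B\times\P^b$ the strict transform of $C$. If Theorem \ref{key} holds for $\tilde C\to\tilde B$, then it holds for $C\to B$.
\end{lemma}

\begin{proof}
The two maps induce the same extension of function fields and have the same $e$. The fibers of $\tilde C\to\tilde B$ have length $\delta\leq\ell$, by flatness. Let $\tilde K$ be the corresponding kernel on $\tilde B$, and put $\tilde A=\nu^*A\otimes\cO_{\tilde B}(-\Delta)$. By (0.2)(d),
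\[
\deg\tilde A-2g(\tilde B)\geq\deg A-2g(B),
\]
so $H^1(\tilde K\otimes\tilde A)=0$ by assumption.

The sheaf $K'=\nu_*(\tilde K(-\Delta))$ lies in $S_n\otimes\cO_B$, because the conductor lies in $\cO_B$. It agrees with $K$ on the smooth locus of $B$. As $p_*\cO_C(n)$ is torsion free, $K'$ is contained in $K$, and the quotient has finite length. Thus $H^1(K\otimes A)$ is a quotient of $H^1(K'\otimes A)=H^1(\tilde K\otimes\tilde A)=0$.
\end{proof}

Next we describe the equations of a reduced fiber. The second formula below also follows from the theorem of Conca and Herzog on products of linear ideals \cite{CH}.

\begin{lemma}\label{span}
Let $I$ be the ideal of $\delta$ distinct points $z_1,\dots,z_\delta\in\P^b$. Let $W_i\subseteq W$ consist of the forms vanishing at $z_i$, and put $W_{ij}=W_i\cap W_j$. Then
\[
I_{\delta-1}=\sum_{i<j}W_{ij}\prod_{k\neq i,j}W_k,\qquad\quad I_n=S_{n-\delta}W_1\cdots W_\delta\quad(n\geq\delta).
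\]
\end{lemma}

\begin{proof}
First, $S_{\delta-1}=\sum_j\prod_{k\neq j}W_k$. This is trivial for $\delta=1$. For $\delta\geq2$ the right side contains $W_1S_{\delta-2}$ and $W_2S_{\delta-2}$ by induction, and $W_1+W_2=W$.

Let $Q\subseteq I_{\delta-1}$ be the sum in the statement, and let $P=W_1\cdots W_\delta\subseteq I_\delta$. For $k\neq j$ write $W_k=W_{kj}\oplus\Bbbk\, l_{kj}$, and put $F_j=\prod_{k\neq j}l_{kj}$. Expanding the products gives
\[
S_{\delta-1}=Q+\sum_j\Bbbk F_j .
\]
The form $F_j$ vanishes at $z_k$ exactly when $k\neq j$. Hence $I_{\delta-1}=Q$.

Choose $h\in W$ vanishing at none of the points, so that $W=W_j+\Bbbk h$ for all $j$. We have $W_jF_j\subseteq P$. We also have $WQ\subseteq P$, since $WW_{ij}=(W_i+W_j)W_{ij}\subseteq W_iW_j$. By induction on $n\geq\delta$,
\[
S_n=S_{n-\delta}P+\sum_j\Bbbk\, h^{n-\delta+1}F_j ,
\]
and evaluating at the points gives $I_n=S_{n-\delta}P$.
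\end{proof}

Suppose now that $B$ is smooth and $p$ is separable. Let $\gamma:T\to B$ be a Galois closure of $p$, with $T$ smooth. There are $\delta$ distinct morphisms $\sigma_1,\dots,\sigma_\delta:T\to C$ over $B$. They have a common degree $t$, and $\deg\gamma=t\delta$. The spaces $W_i$ and $W_{ij}$ globalize to vector bundles on $T$:
\[
M_i=\ker\bigl(W\otimes\cO_T\to\sigma_i^*\cO_C(1)\bigr),\qquad M_{ij}=M_i\cap M_j\quad(i\neq j).
\]
For $M_i$ the following filtration is the one used in \cite{GLP}.

\begin{lemma}\label{filtration}
The bundle $M_i$ has a filtration whose quotients are line bundles of degree at least $-te$. The bundle $M_{ij}$ has one whose quotients are line bundles of degree at least $-2t(e+1)$.
\end{lemma}

\begin{proof}
Let $J$ be $\{i\}$ or $\{i,j\}$, let $v=|J|$, and let $M$ be the corresponding bundle. The map $W\otimes\cO_T\to\bigoplus_{k\in J}\sigma_k^*\cO_C(1)$ is generically surjective with kernel $M$. So $M$ has rank $r=b+1-v$ and degree at least $-vtd$. We may assume $r>0$.

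For $x$ in a dense open set $U\subseteq C$, the set $D_x=\bigcup_{k\in J}\sigma_k^{-1}(x)$ consists of $vt$ distinct points. Evaluation of linear forms at $x$ is a functional on $W$, defined up to a scalar. It induces a map $M\to\cO_T$ which vanishes along $D_x$. By nondegeneracy these functionals span $W^*$, so we can choose $x_1,\dots,x_r\in U$ whose functionals form a basis of the dual of one fiber of $M$. We obtain an inclusion of bundles of equal rank
\[
M\subseteq\cO_T(-D_{x_1})\oplus\dots\oplus\cO_T(-D_{x_r}).
\]
Intersecting $M$ with the partial sums gives a filtration whose $r$ quotients are line bundles of degree at most $-vt$. Their degrees add up to at least $-vtd$. Hence each degree is at least $-vtd+(r-1)vt=-vt(e+v-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
\emph{The separable case.} By Lemma \ref{conductor} we may assume that $B$ is smooth. If \eqref{van} fails, Serre duality gives a nonzero map $K\to N$, where $N=\omega_B\otimes A^{-1}$. Here $\deg N\leq-e-1$, and $\deg N\leq-e-2$ if $n=\delta-1$. The sheaf $\gamma^*K$ is a subbundle of $S_n\otimes\cO_T$. Its fiber at a general point $w$ consists of the forms vanishing at the $\delta$ distinct points $\sigma_i(w)$.

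Let $n\geq\delta$. By Lemma \ref{span}, multiplication of forms gives a generically surjective map
\[
S_{n-\delta}\otimes M_1\otimes\dots\otimes M_\delta\longrightarrow\gamma^*K .
\]
By Lemma \ref{filtration}, the source is filtered with line bundle quotients of degree at least $-t\delta e$. One of these quotients maps nontrivially to $\gamma^*N$. Thus $t\delta\deg N\geq-t\delta e$, a contradiction.

Let $n=\delta-1$. As $K\neq0$, we have $\delta\geq2$. This time we use the generically surjective map
\[
\bigoplus_{i<j}\Bigl(M_{ij}\otimes\bigotimes_{k\neq i,j}M_k\Bigr)\longrightarrow\gamma^*K .
\]
The same argument gives $t\delta\deg N\geq-2t(e+1)-(\delta-2)te$. So $\deg N\geq-e-2/\delta\geq-e-1$, again a contradiction.

\smallskip
\emph{The inseparable case.} Here $\delta\geq2$ and $n\geq2\delta-2$, and we may again assume that $B$ is smooth, of genus $g$. We reduce to the birational case, which has just been proved over an arbitrary base curve.

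Fix a fiber $Z$ of $p$ contained in the smooth locus of $C$. It has finitely many subschemes of length two, and each spans a line in $\P^b$. By nondegeneracy we can choose $b-1$ points of $C$, one at a time, whose images span a linear space $\Lambda$ of codimension two missing these lines and any given finite set. (For $b=1$ it is empty.) Let $\Lambda$ miss the images of the singular points of $C$. The pencil $V\subseteq W$ of forms vanishing on $\Lambda$ then has a base divisor $D$ in the smooth locus of $C$, and its moving part has degree $e'\leq e$.

The resulting morphism $f:C\to B\times\P^1$ embeds $Z$, so it is birational onto its image $C'$. This image is a divisor of class $E\boxtimes\cO(\delta)$ with $\deg E=e'$. Let $A'$ be the restriction of $A\boxtimes\cO(\delta-1)$ to $C'$. Since $(A\otimes E^{-1})\boxtimes\cO(-1)$ has no cohomology, the map
\[
H^0(A)\otimes\operatorname{Sym}^{\delta-1}V\longrightarrow H^0(C',A')
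\]
is surjective. By adjunction $2g(C')-2=\delta(2g-2+e')+(\delta-2)e'$, and therefore
\[
\deg A'-(2g(C')-2)=\delta(\deg A-2g+2-e')+e'\geq\delta(e+1-e')+e'\geq e+1 .
\]
In particular $H^1(C',A')=0$. Regard $C$ as a curve in $C'\times\P^b$. It is birational to $C'$, with fibers of length at most $\delta$. As $n-\delta+1\geq\delta-1\geq1$, the separable case applies to $A'$ and $S_{n-\delta+1}$. Put $L=A(n)$ and $G=(\delta-1)D$. We conclude that the image of $H^0(A)\otimes S_n$ contains $H^0(L(-G))$.

Repeat the construction with a second pencil whose base divisor $D_1$ is disjoint from $D$, and put $G_1=(\delta-1)D_1$. There is an exact sequence
\[
0\longrightarrow L(-G-G_1)\longrightarrow L(-G)\oplus L(-G_1)\longrightarrow L\longrightarrow0 .
\]
The left term is the tensor product of $f^*A'$ with the globally generated line bundle $\cO_C(n-\delta+1)\otimes\cO_C(-G_1)$. Its direct image on $C'$ thus contains $A'$ with finite colength, and so its $H^1$ vanishes. Hence $H^0(L(-G))$ and $H^0(L(-G_1))$ span $H^0(L)$, which finishes the proof.
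\end{proof}

\section{Regularity bounds in the general case}

We return to the notation of the Introduction and prove the main case of Theorem A.

\begin{theorem}\label{general}
Let $C$ be as in Theorem A, and assume $a\geq2$, $e_1\geq2$ and $e_2\geq c-a+2$. Then $\cI_C$ is $(\rho(c),e_1)$-regular.
\end{theorem}

Theorem \ref{key} takes care of condition (a) in (0.3). For condition (b) a simpler observation is enough.

\begin{lemma}\label{nonspecial}
In the setting of \S1, if $H^1(B,A)=0$ and $n\geq\delta-1$, then $H^1(C,A(n))=0$.
\end{lemma}

\begin{proof}
The general fiber of $p$ has length $\delta\leq n+1$, so the map $S_n\otimes A\to p_*(A(n))$ is generically surjective. On a curve, such a map is surjective on $H^1$.
\end{proof}

Together they show how regularity behaves when one factor is added.

\begin{proposition}\label{step}
Let $X$ be a product of projective spaces, let $C\subseteq X\times\P^b$ be a nondegenerate curve with image $B\subseteq X$, and let $\delta,\ell,e$ be as in \S1. Suppose that $\bfm\in\reg(B)$ has positive entries, that
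\[
\deg\cO_B(\bfm-\bfu)\geq e+2g(B)-1\quad\text{whenever }|\bfu|=1,
\]
and that $n\geq\max\{2,\ell,2\delta-1\}$. Then $(\bfm,n)\in\reg(C)$.
\end{proposition}

\begin{proof}
By (0.2)(a) and (0.3), all sections of $\cO_B(\bfm-\bfu)$ come from $X$ when $|\bfu|\leq1$, and $H^1(\cO_B(\bfm-\bfu))=0$ when $|\bfu|\leq2$. The hypothesis on $n$ implies $n\geq\delta+1$. So Theorem \ref{key} applies to $\cO_B(\bfm-\bfu)$ and $S_n$ for $|\bfu|=1$, and to $\cO_B(\bfm)$ and $S_{n-1}$. This gives (0.3)(a) for $C$. Since $n-2\geq\delta-1$, Lemma \ref{nonspecial} gives (0.3)(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $X=\P^a$, $B=C_1$ and $m=\rho(c)$. We have $m\geq c-a+2$, so $m\in\reg(C_1)$ by (0.2)(b). We also have $m\geq\tau(c)$, so $(m-1)c\geq e_2+2g(C_1)-1$ by (0.5) and (0.2)(c). Finally $e_1\geq\max\{2,\ell,2\delta-1\}$ by (0.4). Proposition \ref{step} now applies with $n=e_1$.
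\end{proof}

\section{Regularity bounds in special cases}

Three situations are not covered by Theorem \ref{general}. In each of them we use \S1 with $B=C_1$.

\begin{proposition}\label{rnc}
If $e_1=1$, then $R(c)\subseteq\reg(C)$. Moreover, every $(m,n)\in\reg(C)$ with $m,n\geq1$ satisfies $md_1+nd_2\geq2\max\{d_1,d_2\}-1$.
\end{proposition}

\begin{proof}
Here $c=d_1=a$, so $C_1$ is a rational normal curve, $C\simeq C_1\simeq\P^1$, and $\delta=\ell=1$. Condition (0.3)(b) says that $\deg\cO_C(m-u,n-v)\geq-1$ whenever $u+v=2$, which is the stated inequality.

Let $(m,n)\in R(c)$. As $m\geq\tau(c)$, Theorem \ref{key} applies to $\cO_{C_1}(m-1)$ and $S_n$. It also applies, with strict inequality, to $\cO_{C_1}(m)$ and $S_{n-1}$. Since $C_1$ is projectively normal, (0.3)(a) follows.
\end{proof}

\begin{proposition}\label{line}
If $a=1$ and $e_1\geq2$, then $\cI_C$ is $(e_2,e_1)$-regular.
\end{proposition}

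\begin{proof}
Here the characteristic is zero, $C_1=\P^1$, and $\delta=\ell=e_1$. Theorem \ref{key} gives surjectivity in the bidegrees $(e_2-1,\delta)$ and $(e_2,\delta-1)$. Lemma \ref{nonspecial} gives $H^1(\cO_C(m,n))=0$ for $m\geq-1$ and $n\geq\delta-1$. It remains to prove $H^1(\cO_C(e_2,\delta-2))=0$, which we do by Castelnuovo's method.

Let $H\subseteq\P^b$ be a general hyperplane. Then $\Gamma=C\cap(\P^1\times H)$ consists of $d_2$ reduced points whose images span $H$. These points have distinct first coordinates. Indeed, pairs of distinct points of $C$ with the same first coordinate form a one-dimensional family, and each pair imposes two conditions on $H$.

Given $z\in\Gamma$, we can therefore find a linear form on $\P^b$ vanishing at $b-1$ other points of $\Gamma$ but not at $z$. We can also find a binary form of degree $e_2$ vanishing at the remaining $d_2-b=e_2-1$ points but not at $z$. Since $\delta-1\geq1$, the set $\Gamma$ imposes independent conditions on forms of bidegree $(e_2,\delta-1)$. The required vanishing now follows from the sequence
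\[
0\longrightarrow\cO_C(e_2,\delta-2)\longrightarrow\cO_C(e_2,\delta-1)\longrightarrow\cO_\Gamma\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{balanced}
If $a,b\geq2$ and $e_1=e_2=e\geq2$, then $\cI_C$ is $(e,e)$-regular.
\end{proposition}

\begin{proof}
The hypotheses are symmetric in the two factors. So it suffices to prove surjectivity in bidegree $(e,e-1)$, and the vanishing of $H^1(\cO_C(e,e-2))$ and $H^1(\cO_C(e-1,e-1))$.

By (0.2)(b) the curve $C_1$ is $(e+1)$-regular. Thus all sections of $\cO_{C_1}(e)$ come from $\P^a$, and $H^1(\cO_{C_1}(j))=0$ for $j\geq e-1$. By (0.4) we have $e\geq\max\{2,\ell,2\delta-1\}\geq\delta+1$, so Lemma \ref{nonspecial} gives the two vanishings. Since $\tau(c)\leq e$ by \eqref{simple}, and $g(C_1)\leq\pi(c,a)$, Theorem \ref{key} applies to $\cO_{C_1}(e)$ and $S_{e-1}$. This gives the surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem A]
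By Proposition \ref{rnc} we may assume $e_1\geq2$. By (0.2)(a) it is then enough to show that $(\rho(c),e_1)\in\reg(C)$. If $a=1$, then $\rho(c)=e_2$ and Proposition \ref{line} applies. If $a\geq2$ and $e_2\geq c-a+2$, we use Theorem \ref{general}. Otherwise $e_2\leq c-a+1\leq e_1$, so $e_1=e_2=\rho(c)$. We conclude by Proposition \ref{balanced} if $b\geq2$, and by Proposition \ref{line} with the factors exchanged if $b=1$.
\end{proof}

\section{Regularity bounds for more factors}

The first inclusion of Theorem C is obtained by repeating Proposition \ref{step}.

\begin{proposition}\label{many}
Every curve $C$ as in Theorem C satisfies $\Omega(2\pi)\subseteq\reg(C)$.
\end{proposition}

\begin{proof}
Let $\bfm\in\Omega(2\pi)$, and let $B_k$ be the image of $C$ in the product of the first $k$ factors. We show by induction that $(m_1,\dots,m_k)\in\reg(B_k)$. For $k=2$ this is Theorem A. Let $k\geq3$. The map $B_{k-1}\to C_1$ is finite and birational, so $g(B_{k-1})\leq g(C_1)\leq\pi$. The map $B_k\to B_{k-1}$ is birational, and its fibers have length at most $e_1$ by (0.4). The inequalities defining $\Omega(2\pi)$ thus give the hypotheses of Proposition \ref{step} with $n=m_k$.
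\end{proof}

\section{Examples}

We now construct the curves which show that these regions cannot be enlarged. Lozovanu \cite[\S4]{Loz} obtains lower bounds from secant lines lying in a fiber of a projection. We use the same idea with an arbitrary finite subset of a fiber.

\begin{lemma}\label{obstruction}
Let $X,X'$ be products of projective spaces. Let $C\subseteq X\times X'$ be a nondegenerate curve containing $Z\times\{o\}$, where $Z\subseteq X$ is a finite set and $o\in X'$. If $(\bfm,\bfn)\in\reg(C)$, then $Z$ imposes independent conditions on $H^0(\cO_X(\bfm-\bfu))$ whenever $|\bfu|=1$.
\end{lemma}

\begin{proof}
By (0.2)(a) we may take the entries of $\bfn$ as large as we wish. Then the sections of $\cO_C(\bfm-\bfu,\bfn)$ take arbitrary values on $Z\times\{o\}$. By regularity they extend to $X\times X'$, and we restrict the extensions to $X\times\{o\}$.
\end{proof}

Let $x,y$ be coordinates on $\P^1$. We will use the fact that a morphism from $\P^1$ is birational onto its image if one of its fibers is a single reduced point. Given $r\geq1$ and a set $D\subseteq\P^1$ of $e\geq1$ points, let $F$ be a form of degree $e$ vanishing on $D$. Choose a form $G$ of degree $e+r-1$ prime to $F$, and put
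\[
\psi_{D,r}=[G:Fx^{r-1}:Fx^{r-2}y:\dots:Fy^{r-1}]:\P^1\longrightarrow\P^r .
\]

\begin{lemma}\label{contract}
The morphism $\psi_{D,r}$ has degree $e+r-1$ and nondegenerate image, and it sends $D$ to one point. If $\phi:\P^1\to X$ is injective on $D$, then $(\phi,\psi_{D,r})$ is birational onto its image. If moreover $r\geq2$, then $(\phi,\psi_{D,r})$ is an embedding and $\psi_{D,r}$ is birational onto its image.
\end{lemma}

\begin{proof}
The forms are linearly independent and have no common zero. The fiber of $\psi_{D,r}$ over $[1:0:\dots:0]$ is the reduced divisor $D$, and $\phi$ separates its points. For $r\geq2$ the last $r$ coordinates embed $\P^1\setminus D$. All the assertions follow.
\end{proof}

So any $e_2$ points of a rational curve in $\P^a$ can be placed in one fiber over $\P^b$. It remains to find points which impose dependent conditions in as high a degree as possible.

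\begin{lemma}\label{points}
Let $c\geq a\geq2$.
\begin{enumerate}
\item[(i)] Some nondegenerate rational curve of degree $c$ in $\P^a$ contains $c-a+2$ collinear points.
\item[(ii)] For $k\geq c-a+1$, some nondegenerate rational curve of degree $c$ in $\P^a$ contains a set of $kc-2\pi(c,a)+2$ points which imposes dependent conditions on forms of degree $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $F$ of degree $c-a+2\geq2$ with simple roots, and $G$ of degree $c-1$ prime to $F$. The forms $Gx,Gy,Fx^{a-2},\dots,Fy^{a-2}$ are linearly independent and define a morphism to $\P^a$. Consider the line on which the last $a-1$ coordinates vanish. Its preimage is the reduced divisor of $F$, and the morphism is injective there. So the morphism is birational onto a curve with the required property.

(ii) We will find a nondegenerate rational Gorenstein curve $B$ of degree $c$ such that $\deg\omega_B=2\pi(c,a)-2$ and $\cO_B(k)\otimes\omega_B^{-1}$ is very ample. A general section of this bundle vanishes on a set $Z$ of $kc-2\pi(c,a)+2$ smooth points, and there is an exact sequence
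\[
0\longrightarrow\omega_B\longrightarrow\cO_B(k)\longrightarrow\cO_Z\longrightarrow0 .
\]
Here $H^1(\omega_B)\neq0$, while $H^1(\cO_B(k))=0$ because $kc>\deg\omega_B$. As in the Cayley--Bacharach theorem, it follows that $Z$ imposes dependent conditions in degree $k$.

For $a=2$ any rational plane curve of degree $c$ will do, since $\omega_B=\cO_B(c-3)$. For $a\geq3$ we take a rational member of the class of Castelnuovo's extremal curves on a scroll. Write $c-1=q(a-1)+\varepsilon$ with $q\geq1$ and $0\leq\varepsilon\leq a-2$, so that
\[
\pi(c,a)=\tbinom q2(a-1)+q\varepsilon,\qquad c=(q+1)(a-1)-(a-2-\varepsilon).
\]
Put $\alpha=\lfloor(a-1)/2\rfloor\geq1$ and $\beta=a-1-\alpha$. Let $\Sigma\subseteq\P^a$ be the smooth rational normal scroll of type $(\alpha,\beta)$, with hyperplane class $H$ and ruling $\Phi$. Choose coprime binary forms $u,v$ of degree $q+1$, and coprime binary forms $P,Q$ with
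\[
\deg P=c-(q+1)\alpha\geq2\beta-(a-2)\geq1,\qquad
\deg Q=c-(q+1)\beta\geq2\alpha-(a-2)\geq0 .
\]
We require that $P$ have simple roots and that $[u:v]$ separate them. The morphism
\[
[Pu^\alpha:Pu^{\alpha-1}v:\dots:Pv^\alpha:Qu^\beta:Qu^{\beta-1}v:\dots:Qv^\beta]:\P^1\longrightarrow\Sigma
\]
has each root of $P$ as a reduced fiber, so it is birational onto its image $B$. We have $B\cdot H=c$ and $B\cdot\Phi=q+1$, whence
\[
B\sim(q+1)H-(a-2-\varepsilon)\Phi .
\]
As $B\cdot\Phi>H\cdot\Phi$, the curve $B$ lies in no hyperplane. From $K_\Sigma=-2H+(a-3)\Phi$ we get $K_\Sigma+B\sim(q-1)H+(\varepsilon-1)\Phi$, and so
\[
\deg\omega_B=(q-1)c+(\varepsilon-1)(q+1)=2\pi(c,a)-2 .
\]
Finally $k\geq c-a+1\geq q+\varepsilon$, and
\[
kH-K_\Sigma-B\sim H+(k-q-\varepsilon)H+\varepsilon(H-\Phi)+\Phi .
\]
This class is very ample, because $H-\Phi$ and $\Phi$ are base point free.
\end{proof}

\begin{proof}[Proof of Theorem B]
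By Theorem A the intersections contain the stated regions. For the reverse inclusions, suppose that $(m,n)$ lies in $\reg(C)$ for all curves of the class considered. Let $c$ be admissible, with $c=d_1$ in case (i). Recall that $j\geq1$ collinear points impose independent conditions in degree $k$ only if $k\geq j-1$.

\emph{The inequality $m\geq\rho(c)$.} We claim that some nondegenerate rational curve $B\subseteq\P^a$ of degree $c$ contains a set $Z$ of at most $e_2$ points imposing dependent conditions in degree $\rho(c)-2$. For $a=1$ take any $e_2$ points. For $a\geq2$ and $\rho(c)=\min\{e_2,c-a+2\}$, take $\rho(c)$ of the points of Lemma \ref{points}(i). In the remaining case $\rho(c)=\tau(c)>c-a+2$, since $\tau(c)\leq e_2$. We then apply Lemma \ref{points}(ii) with $k=\tau(c)-2$. By (0.5), the number of points $kc-2\pi(c,a)+2$ is at most $e_2$. This proves the claim.

Enlarge $Z$ to a set of exactly $e_2$ points of $B$. It imposes dependent conditions in all degrees up to $\rho(c)-2$. Choose $\phi:\P^1\to B$ of degree $d_1/c$, and a set $D\subseteq\P^1$ mapping bijectively onto $Z$. By Lemma \ref{contract}, the image of $(\phi,\psi_{D,b})$ is a nondegenerate curve of bidegree $(d_1,d_2)$. In case (i) it is smooth with birational projections. Lemma \ref{obstruction} gives $m\geq\rho(c)$.

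\emph{The inequality $n\geq e_1$.} Choose a nondegenerate morphism $\phi:\P^1\to\P^b$ of degree $d_2$, birational onto its image if $b\geq2$, which maps a set $D$ of $e_1$ points injectively into a line. This is trivial for $b=1$. For $b\geq2$ it is possible by Lemma \ref{points}(i), as $e_1\leq e_2$. By Lemma \ref{contract} the image of $(\psi_{D,a},\phi)$ belongs to the class considered, and Lemma \ref{obstruction} gives $n\geq e_1$.

The third inequality defining $R(c)$ follows from these two if $e_1\geq2$, and from Proposition \ref{rnc} if $e_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Proposition \ref{many} gives $\Omega(2\pi)\subseteq\mathcal R$. Let $\bfm\in\mathcal R$. Carry out the first construction of the preceding proof in the factors $1$ and $2$, or the second in the factors $1$ and $j$ for some $j\geq2$. In each remaining factor use $\psi_{D_i,r_i}$, where $D_i\supseteq D$ has $e_i$ points. Lemma \ref{obstruction} gives $m_1\geq\rho$ and $m_j\geq e_1$.

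Next fix $k\geq3$. In the first $k-1$ factors take any nondegenerate birational parametrizations of the required degrees. In the others use $\psi_{D_i,r_i}$, where $|D_i|=e_i$, $D_k\subseteq\dots\subseteq D_s$, and the first map is injective on $D_k$. By Lemma \ref{obstruction}, for each $j<k$ the $e_k$ points of $D_k$ impose independent conditions on binary forms of degree $\sum_{i<k}m_id_i-d_j$. This degree is therefore at least $e_k-1$, and so $\mathcal R\subseteq\Omega(0)$.

By (0.5), every $\bfm\in(\rho,e_1,\dots,e_1)+\N^s$ satisfies
\begin{equation}\label{auto}
\sum_{i<k}m_id_i-\max_{i<k}d_i\ \geq\ \sum_{i<k}(m_i-1)d_i\ \geq\ e_2+2\pi-1+(e_1-1)(d_2+\dots+d_{k-1}).
\end{equation}
Under the hypothesis of (i), this shows that $\Omega(2\pi)=\Omega(0)=(\rho,e_1,\dots,e_1)+\N^s$.

In case (ii), let $\bfm\in\mathcal R$. For $3\leq k<s$ we have $e_k=e_2$, so \eqref{auto} gives the $k$-th inequality of $\Omega(2\pi)$. The last inequality reads $jd_1\geq e_s+2\pi-1$, where $j=m_1+\dots+m_{s-1}-1\geq e_1$. Suppose it fails. Lemma \ref{points}(ii) then yields a nondegenerate birational parametrization $\phi$ of degree $d_1$ and a set $D$ of $e_s$ points, on which $\phi$ is injective, such that $\phi(D)$ imposes dependent conditions in degree $j$. This contradicts Lemma \ref{obstruction} for the image of $(\phi,\dots,\phi,\psi_{D,r_s})$.
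\end{proof}

\begin{example}
Take bidegree $(10,50)$ in $\P^3\times\P^3$, so that $(e_1,e_2)=(8,48)$. The admissible integers are $10$ and $5$. From $\pi(10,3)=16$ and $\pi(5,3)=2$ we get $\rho(10)=9$ and $\rho(5)=12$. The optimal region is $(9,8)+\N^2$ for curves with birational projections, and $(12,8)+\N^2$ for all nondegenerate curves.
\end{example}

\begin{example}\label{conic}
Embed $C=\P^1$ in $\P^2\times\P^4$ by the complete linear systems of degrees $2$ and $4$. This curve is smooth with nondegenerate birational projections, and $e_1=e_2=1$. However,
\[
H^2(\cI_C(1,-1))=H^1(\cO_{\P^1}(-2))\neq0 ,
\]
so $\cI_C$ is not $(1,1)$-regular. Thus the bound $(e_2,e_1)$ of \cite{Loz} can fail when $e_1=1$, and the third inequality in the definition of $R(c)$ is needed.
\end{example}

\begin{thebibliography}{GLP}

\bibitem[B]{Bal} E.~Ballico, \emph{On singular curves in the case of positive characteristic}, Math. Nachr. \textbf{141} (1989), 267--273.

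\bibitem[C]{Cobb} J.~Cobb, \emph{Syzygies of curves in products of projective spaces}, arXiv:2301.05979.

\bibitem[CH]{CH} A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152.

\bibitem[GLP]{GLP} L.~Gruson, R.~Lazarsfeld and C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[H]{H} J.~Harris, with the collaboration of D.~Eisenbud, \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem[HSS]{HSS} M.~Hering, H.~Schenck and G.~G.~Smith, \emph{Syzygies, multigraded regularity and toric varieties}, Compos. Math. \textbf{142} (2006), 1499--1506.

\bibitem[L]{Loz} V.~Lozovanu, \emph{Regularity of smooth curves in biprojective spaces}, arXiv:0811.2407.

\bibitem[MS]{MS} D.~Maclagan and G.~G.~Smith, \emph{Multigraded Castelnuovo--Mumford regularity}, J. Reine Angew. Math. \textbf{571} (2004), 179--212.

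\bibitem[R]{R} J.~Rathmann, \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. \textbf{276} (1987), 565--579.

\bibitem[S]{S} J.-P.~Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\end{thebibliography}

\end{document}
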